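\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\curl}{\nabla\times}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Ball}{\mathbb B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[The critical curl-curl equation]{Least Energy Solutions for the Critical Curl-Curl Equation with Metallic Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Brezis--Nirenberg problem for the Maxwell operator,
\[
\curl(\curl u)+\lambda u=|u|^4u\ \text{ in }\Omega,\qquad \nu\times u=0\ \text{ on }\partial\Omega,
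\]
where $\Omega\subset\R^3$ is a bounded $C^2$ domain and $\lambda\le0$. Earlier existence theorems require $-\lambda$ to lie just below an eigenvalue. We prove that in a ball, and in every solid of revolution with a positively curved pole, there is a nontrivial solution for \emph{every} $\lambda\le0$. This includes the resonant values and $\lambda=0$. Without any symmetry, we obtain a ground state for every non-resonant $\lambda<0$ when $\partial\Omega$ contains a planar disc.

The proofs are variational. In terms of the magnetic field the problem is of Neumann type, and we estimate a linking level by concentrating an extremal of the half-space problem on the boundary.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Critical exponent, curl-curl equation, dual method, ground states, mean curvature.\\
\textbf{2020 MSC:} 35B33, 35J20, 35Q61.

\section{Introduction}
This paper deals with the existence of nontrivial solutions $u:\Omega\to\R^3$ of
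\begin{equation}\tag{$\mathcal P_\lambda$}\label{P}
\curl(\curl u)+\lambda u=|u|^4u\ \text{ in }\Omega,\qquad \nu\times u=0\ \text{ on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^3$ is a bounded $C^2$ domain with outer normal $\nu$, and $\lambda\le0$. A \emph{solution} is a field $u\in L^6$ with $\curl u\in L^2$ which satisfies the equation in distributions, and the boundary condition in the sense that
\begin{equation}\label{green}
\int_\Omega u\cdot\curl h=\int_\Omega(\curl u)\cdot h\qquad\text{for all }h\in C^\infty(\overline\Omega;\R^3).
\end{equation}

Problem \eqref{P} describes a time-harmonic electric field in a nonlinear medium enclosed by a perfect conductor, and $-\lambda$ is proportional to the square of the frequency. Mathematically, it has two difficulties. The exponent is critical, and the curl vanishes on all gradients, so the energy is strongly indefinite.

\subsection{State of the art}
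We write $0<\lambda_1\le\lambda_2\le\dots$ for the positive eigenvalues of $\curl\curl$ under the condition $\nu\times u=0$.

\paragraph{\textbf{Scalar equations and Schr\"odinger systems}}
For the critical Dirichlet problem, existence depends on the linear term \cite{BN,CFP}, and without that term Pohozaev's identity excludes star-shaped domains. Under Neumann conditions, Adimurthi and Mancini \cite{AM} and Wang \cite{Wa} showed that a boundary point of positive mean curvature restores compactness. Mauro, Schiera and Tavares \cite{MST} recently applied this mechanism to indefinite systems. They observe that the gain due to the curvature is larger than the interaction of the bubble with the nonpositive eigenspace. A linking argument, followed by minimization on the set of solutions, then gives ground states for all values of the linear coefficients. This is the idea we take from \cite{MST}.

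\paragraph{\textbf{The curl-curl equation}}
The subcritical problem was solved by Bartsch and Mederski \cite{BM}. In the critical case, Mederski \cite{Me} found cylindrically symmetric solutions for $-\lambda$ in left neighbourhoods of the eigenvalues. Mederski and Szulkin \cite{MS} removed the symmetry. They proved that the sharp Sobolev inequality for the curl in $\R^3$ has an extremal, and that \eqref{P} has a ground state if
\[
-\lambda_k<\lambda<-\lambda_k+\overline S_{\rm curl}(\Omega)|\Omega|^{-2/3},
\]
where $\overline S_{\rm curl}(\Omega)$ is a Sobolev constant of $\Omega$. Their argument is a strict comparison with the level at $\lambda=0$. It does not decide whether the gaps between consecutive eigenvalues are filled, and it gives nothing at $\lambda=0$. To our knowledge, solvability for all $\lambda\le0$ has remained open even in a ball.

\subsection{Main results}
The energy associated with \eqref{P} is
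\[
\mathcal J_\lambda(u)=\frac12\int_\Omega\big(|\curl u|^2+\lambda|u|^2\big)-\frac16\int_\Omega|u|^6 .
\]
A \emph{ground state} is a solution that minimizes $\mathcal J_\lambda$ among all nontrivial solutions.

\paragraph{\textbf{Symmetric case}}
Let $O(2)$ act on the variable $x'=(x_1,x_2)$. We call $\Omega$ a \emph{solid of revolution} if it is $O(2)$-invariant, and we call a point of $\partial\Omega$ on the $x_3$-axis a \emph{pole}. The two principal curvatures at a pole coincide. Their common value $\kappa$ is taken positive for a ball. A field is \emph{poloidal} if $u(gx)=gu(x)$ for all $g\in O(2)$.

\begin{theorem}\label{T1}
Let $\Omega$ be a solid of revolution with a pole of curvature $\kappa$. Assume that either
\begin{itemize}
\item[$(i)$] $\kappa>0$ and $\lambda\le0$, or
\item[$(ii)$] $\kappa=0$, $\partial\Omega$ is $C^3$ near the pole, and $\lambda<0$.
\end{itemize}
Then \eqref{P} has a nontrivial poloidal solution, which has least energy among such solutions.
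\end{theorem}

Hence \eqref{P} is solvable for all $\lambda\le0$ in balls and spheroids, and for all $\lambda<0$ in every convex $C^3$ solid of revolution. In particular, unlike the scalar Dirichlet problem, the pure critical problem has no Pohozaev obstruction in star-shaped domains.

\paragraph{\textbf{Non-symmetric case}}
Our second result gives ground states among all fields.

\begin{theorem}\label{T2}
Assume that $\partial\Omega$ contains a planar disc. Then \eqref{P} has a ground state for every $\lambda<0$ such that $-\lambda\notin\{\lambda_k\}$.
\end{theorem}

\begin{remark}
We do not settle the case of a domain with neither symmetry nor a flat piece. Remark \ref{gap} explains where the argument stops. We also do not know whether the solutions of Theorem \ref{T1} have least energy among all solutions.
\end{remark}

Regarding the proofs, we use the magnetic field $B=\curl u$ as the unknown. This is an instance of Toland's duality \cite{To}. A magnetic formulation was used for guided TM-modes by Stuart and Zhou \cite{SZ}, and a dual method for Maxwell's equations by Mandel \cite{Ma}. The poloidal class appears in \cite{DS}. After this change of unknown, the negative space is finite dimensional and $\nu\times u=0$ becomes a natural boundary condition, so the scheme of \cite{MST} is available.

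The extremals, however, are not explicit. Testing with an unknown half-space extremal is also the approach of \cite{FJX} (at a flat boundary piece) and \cite{FJW} (at a curved one) for the regional fractional Laplacian. The main points here are the decay of the extremal (Lemma \ref{decay}) and the sign of the curvature term (Proposition \ref{sign}). We deduce both from minimality.

\paragraph{\textbf{Structure of the paper}}
Section 2 introduces the magnetic functional and the limit problem. Section 3 reduces existence to an energy estimate. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5.

\subsection{Notation}
Throughout, $\mu:=-\lambda\ge0$ and $p:=6/5$, so that $p'=6$ and the Sobolev exponent is $p^*=2$. We write $H=\{x_3>0\}$, $\Ball_\rho=\{|x|<\rho\}$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\|\cdot\|_q$ for the $L^q$-norm. The group $G$ is $O(2)$ in Theorem \ref{T1} and is trivial in Theorem \ref{T2}.

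\section{Preliminaries}
For an open set $U$, let $L^2_\sigma(U)$ be the orthogonal complement of the gradients in $L^2(U;\R^3)$. Its elements are divergence free and tangent to $\partial U$. The projection $P_U$ onto $L^2_\sigma(U)$ does not change the curl. Set
\[
X(U)=\{B\in L^2_\sigma(U):\curl B\in L^p(U)\},\qquad\|B\|_X=\|B\|_2+\|\curl B\|_p .
\]

\begin{lemma}[\cite{AS}]\label{gaffney}
Let $\Omega$ be a bounded $C^{1,1}$ domain and $1<q<\infty$. Suppose that $v,\curl v\in L^q(\Omega)$, that $\dv v=0$, and that $\nu\cdot v=0$ or $\nu\times v=0$ on $\partial\Omega$. Then $v\in W^{1,q}(\Omega)$ and $\|v\|_{W^{1,q}}\le C(\|v\|_q+\|\curl v\|_q)$.
\end{lemma}

Thus $X(\Omega)$ embeds in $W^{1,p}$, and compactly in $L^p$. On $\R^3$, the Biot--Savart law and the Calder\'on--Zygmund inequality give
\begin{equation}\label{CZ}
\|B\|_2+\|\nabla B\|_p\le C\|\curl B\|_p .
\end{equation}
We extend $B\in X(H)$ to an element of $X(\R^3)$ by making $B_1,B_2$ even and $B_3$ odd in $x_3$. So \eqref{CZ} holds on $H$ too. In all three cases, elements of $X(U)$ can be approximated by restrictions of fields in $C_c^\infty(\R^3;\R^3)$, in the norm $\|h\|_2+\|\curl h\|_p$.

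We record two elementary tools. First, for an orientation preserving diffeomorphism $\Psi$ put $\Psi_*h=(D\Psi^{-T}h)\circ\Psi^{-1}$. This operation maps gradients to gradients, and
\begin{equation}\label{push}
\curl\Psi_*h=\Big(\frac{D\Psi\,\curl h}{\det D\Psi}\Big)\circ\Psi^{-1}.
\end{equation}
Second, let $U_1,U_2$ be Lipschitz domains that agree in $\Ball_\rho$, let $B\in L^2_\sigma(U_1)$, and let $\chi\in C_c^\infty(\Ball_\rho)$. Then
\begin{equation}\label{loc}
\|\chi B-P_{U_2}(\chi B)\|_2\le C\|B\|_{L^p(U_1\cap\,\mathrm{supp}\nabla\chi)} .
\end{equation}
Indeed, $\int\chi B\cdot\nabla\psi=-\int\psi B\cdot\nabla\chi$, and $\|\psi\|_{L^6(U_2\cap\Ball_\rho)}\le C\|\nabla\psi\|_2$ after subtracting a constant from $\psi$.

\subsection{The magnetic functional}
Let $F(u)=\frac\mu2|u|^2+\frac16|u|^6$ and let $F^*$ be its Legendre transform. It is $C^1$ and strictly convex, and $|\nabla F^*(a)|\le|a|^{1/5}$. Young's inequality gives
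\begin{equation}\label{infconv}
F^*(a)\le\tfrac56|a|^p,\qquad F^*(a+b)\le\tfrac56|a|^p+\tfrac1{2\mu}|b|^2\quad\text{if }\mu>0 .
\end{equation}
Define the $C^1$ functional $I$ on $X(U)$ and the field $u_B$ by
\[
I(B)=\int_UF^*(\curl B)-\frac12\int_U|B|^2,\qquad u_B=\nabla F^*(\curl B).
\]
On unbounded sets we always take $\mu=0$. We have $\curl B=\mu u_B+|u_B|^4u_B$. For $h\in L^2$ with $\curl h\in L^p$,
\begin{equation}\label{EL}
I'(B)[P_Uh]=\int_Uu_B\cdot\curl h-\int_UB\cdot h,\qquad I(B)-\tfrac12I'(B)[B]=\tfrac13\|u_B\|_6^6 .
\end{equation}
So if $B\in X(\Omega)$ is a critical point, then $\curl u_B=B$, \eqref{green} holds, and $u_B$ solves \eqref{P}. Conversely, if $u$ is a solution, then $B=\curl u$ is a critical point with $u_B=u$. In both cases $I(B)=\mathcal J_\lambda(u_B)=\frac13\|u_B\|_6^6$, and $B\ne0$ exactly when $u_B\neq0$.

The group $G$ acts by $(g\cdot B)(x)=(\det g)\,gB(g^{-1}x)$. Let $X_G(U)$ be the space of fixed fields. Averaging test fields over $G$ shows that critical points and Palais--Smale sequences of $I$ in $X_G(U)$ are also such in $X(U)$.

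For $G=O(2)$ the fixed fields are the \emph{azimuthal} ones, $B=b(|x'|,x_3)e_\theta$, and they correspond to poloidal $u_B$. An azimuthal $L^2$ field belongs to $L^2_\sigma(U)$ for \emph{every} $O(2)$-invariant set $U$.

\begin{lemma}\label{weak}
Let $U_k=U\in\{\Omega,H,\R^3\}$, or let $U_k$ be half-spaces increasing to $U=\R^3$. Let $B_k\in X(U_k)$ be bounded, with $\|I'(B_k)\|\to0$. Then a subsequence converges weakly to a critical point $B\in X(U)$, and $\curl B_k\to\curl B$ almost everywhere.
\end{lemma}

\begin{proof}
Let $B\in X(U)$ be a weak limit, and put $j_k=\curl B_k$, $j=\curl B$. Take $h=\chi(B_k-B)$ in \eqref{EL}, with $\chi\in C_c^\infty(U)$. Since $B_k\to B$ in $L^p_{\rm loc}$,
\[
\int\chi\,d_k=\int\chi|B_k-B|^2+o(1),\qquad d_k:=(u_{B_k}-u_B)\cdot(j_k-j)\ge0 .
\]
We use Lions' lemma \cite[Lemma I.1]{Li}: if $f_k\wto0$ in $W^{1,p}$, then every weak-$*$ limit of $|f_k|^{p^*}dx$ is purely atomic. Hence a subsequence of $d_k\,dx$ converges to a purely atomic measure. It follows that $\int_Kd_k\to0$ for every compact $K\subset U$ containing no atom. Such sets exhaust $U$ up to a null set, so $d_k\to0$ a.e.\ along a subsequence.

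By strict monotonicity of $\nabla F^*$, we get $j_k\to j$ a.e. Therefore $u_{B_k}\wto u_B$ in $L^6$, and we can pass to the limit in \eqref{EL} for $h\in C_c^\infty(\R^3;\R^3)$.
\end{proof}

\subsection{The limit problem}
For $U\in\{H,\R^3\}$ define
\[
S_G(U)=\inf_{B\in X_G(U)\setminus\{0\}}\frac{\|\curl B\|_p^2}{\|B\|_2^2},\qquad S=\min\{S_G(H),S_G(\R^3)\},\qquad m=S^{3/2}.
\]
By \eqref{CZ}, $S>0$. The next lemma plays the role that Cherrier's inequality has in \cite{MST}.

\begin{lemma}\label{cherrier}
Suppose that $B_k\wto0$ in $X_G(\Omega)$, $\|B_k\|_2^2\to\ell_1$ and $\|\curl B_k\|_p^p\to\ell_2$. Then $S\ell_1\le\ell_2^{5/3}$.
\end{lemma}

\begin{proof}
Along a subsequence, $|B_k|^2dx\wto\omega$ and $|\curl B_k|^pdx\wto\sigma$ as measures on $\overline\Omega$. By Lions' lemma, $\omega$ is purely atomic. If $G=O(2)$, its atoms lie on the axis, because $\omega$ is finite and $G$-invariant.

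Consider an atom on $\partial\Omega$ and place it at the origin. Given $\eta>0$, the domain agrees near $0$ with $U_2=\Phi(H)$, where $\Phi(x)=(x',x_3+\varphi(x'))$, the function $\varphi$ is $G$-invariant, and $|\nabla\varphi|\le\eta$. Let $\chi$ be a radial cut-off with small support and $\chi(0)=1$. By \eqref{push},
\[
S\|P_{U_2}(\chi B_k)\|_2^2\le(1+C\eta)\|\curl(\chi B_k)\|_p^2 .
\]
Since $B_k\to0$ in $L^p$, \eqref{loc} gives $S\int\chi^2d\omega\le(1+C\eta)(\int\chi^pd\sigma)^{5/3}$. Shrinking the support and letting $\eta\to0$, we obtain $(S\omega(\{0\}))^{3/5}\le\sigma(\{0\})$. Interior atoms are treated in the same way, with $U_2=\R^3$. We conclude by summing over the atoms, since $t\mapsto t^{3/5}$ is subadditive.
\end{proof}

\begin{lemma}\label{extremal}
There exist $U\in\{H,\R^3\}$ and $B\in X_G(U)$ such that $S_G(U)=S$ and $\|B\|_2^2=\|\curl B\|_p^p=m$. If $G=O(2)$, then $U=H$.
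\end{lemma}

\begin{proof}
Choose $U_0$ with $S_G(U_0)=S$. Ekeland's principle gives $B_k\in X_G(U_0)$ with $\|B_k\|_2^2=m$, $\|\curl B_k\|_p^p\to m$ and $I'(B_k)\to0$.

Recall from \cite{So} that a bounded sequence in $\dot W^{1,p}(\R^3)$ which does not tend to $0$ in $L^{p^*}$ has a subsequence with a nonzero weak limit, after suitable dilations and translations. Thus, after dilating, the (reflected) fields satisfy $B_k(\cdot+y_k)\wto B\ne0$, with $y_k\in\overline{U_0}$.

If $G=O(2)$, then $y_k$ stays at bounded distance from the axis. Otherwise, rotation would produce arbitrarily many disjoint balls, each carrying a fixed amount of $\int|B_k|^2$. So we may take $y_k$ on the axis. If $U_0=H$, we may also assume that either $y_k\in\partial H$ or $\operatorname{dist}(y_k,\partial H)\nearrow\infty$.

By Lemma \ref{weak}, $B$ is a nontrivial critical point on some $U\in\{H,\R^3\}$. Hence $\ell:=\|\curl B\|_p^p=\|B\|_2^2\le m$. On the other hand $\ell\ge S_G(U)^{3/2}\ge m$. This proves the first claim.

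Finally, cut an azimuthal field on $\R^3$ by a horizontal plane that halves its squared $L^2$-norm. Both pieces are admissible for $S_G(H)$, so $S_G(\R^3)\ge2^{2/3}S_G(H)$. Thus $U=H$ when $G=O(2)$.
\end{proof}

For trivial $G$ and $U=\R^3$, Lemma \ref{extremal} is a dual form of the existence theorem of \cite{MS}. In the rest of this section we fix $U$ and $B$ as in the lemma, and we set $j=\curl B$. The stress tensor is
\[
T=|j|^{p-2}j\otimes j+B\otimes B-\big(\tfrac16|j|^p+\tfrac12|B|^2\big)\mathrm{Id},\qquad\tr T=\tfrac12\big(|j|^p-|B|^2\big).
\]

\begin{lemma}\label{stress}
Let $Y$ be a smooth $G$-equivariant vector field tangent to $\partial U$. If $(|DY|+|Y|/\langle x\rangle)(|j|^p+|B|^2)$ is integrable, then $\int_UT:DY=0$.
\end{lemma}

\begin{proof}
By a radial cut-off we may assume that $Y$ has compact support. For small $t$, the map $\Psi_t=\mathrm{id}+tY$ preserves $U$. Put $h_t=(\Psi_t)_*B$. By \eqref{push},
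\[
\|\curl h_t\|_p^p=\int_U|D\Psi_t\,j|^p(\det D\Psi_t)^{1-p},\qquad\|h_t\|_2^2=\int_U|D\Psi_t^{-T}B|^2\det D\Psi_t .
\]
Since $B\in L^2_\sigma(U)$, changing variables gives $|\int h_t\cdot\nabla\psi|\le C|t|\,\|\nabla\psi\|_2$. Hence $\|P_Uh_t\|_2^2=\|h_t\|_2^2+O(t^2)$.

The function $t\mapsto\|\curl h_t\|_p^2-S\|P_Uh_t\|_2^2$ is nonnegative and vanishes at $0$. As $\|j\|_p^{2-p}=S$, its derivative at $0$ is $2S\int_UT:DY$, which must therefore vanish.
\end{proof}

\begin{lemma}\label{decay}
For every $0<\alpha<3$ we have $\int_U\langle x\rangle^\alpha(|j|^p+|B|^2)<\infty$. If $G=O(2)$, then also $\int_U|x|^{2/3}|B|<\infty$.
\end{lemma}

\begin{proof}
Extend $B$ by reflection if $U=H$. For $\delta\in(0,1)$ let $\zeta=(\langle x\rangle^{-1}+\delta)^{-\alpha}$. This weight is bounded and radial, and $0\le x\cdot\nabla\zeta\le\alpha\zeta$. All constants below are independent of $\delta$.

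\textbf{Step 1.} Apply Lemma \ref{stress} to $Y=\zeta x$. Since $Te\cdot e\ge-\frac16|j|^p-\frac12|B|^2$ for unit vectors $e$, we obtain
\begin{equation}\label{poh}
\Big(1-\frac\alpha3\Big)\int\zeta|j|^p\le(1+\alpha)\int\zeta|B|^2 .
\end{equation}

\textbf{Step 2.} Let $A_0=\Ball_1$ and $A_k=\Ball_{2^k}\setminus\Ball_{2^{k-1}}$. Put $a_k=\|j\|_{L^p(A_k)}$ and $c_k=\|B\|_{L^2(A_k)}$. We claim that
\begin{equation}\label{dyadic}
c_k\le C\sum_{l\ge0}2^{-3|k-l|/2}a_l .
\end{equation}
Write $B(x)=\int K(x-y)\times j(y)\,dy$, where $K$ is the Biot--Savart kernel, which is homogeneous of degree $-2$. Note that $\|j\|_{L^1(A_l)}\le C2^{l/2}a_l$.

The shells with $|l-k|\le2$ contribute at most $Ca_l$, by the Hardy--Littlewood--Sobolev inequality. Those with $l>k+2$ contribute at most $C2^{3k/2}2^{-2l}2^{l/2}a_l$.

For $k\ge3$, the remaining part of $j$ can be taken to be $\chi j$, where $\chi=1$ on $\Ball_{2^{k-3}}$, $\chi=0$ outside $\Ball_{2^{k-2}}$, and $|\nabla\chi|\le C2^{-k}$. There we use $K(x-y)=K(x)+O(|y||x|^{-3})$. The error term contributes $C\sum_{l\le k}2^{3(l-k)/2}a_l$. Since $\dv j=0$, we have $|\int\chi j|=|\int y\,(\nabla\chi\cdot j)|\le C2^{k/2}a_{k-2}$, so the main term contributes $Ca_{k-2}$. This proves \eqref{dyadic}.

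\textbf{Step 3.} Let $\zeta_k$ be the value of $\zeta$ at $|x|=2^k$. Then $\zeta_k\le C2^{\alpha|k-l|}\zeta_l$. As $\alpha<3$, \eqref{dyadic} and Young's convolution inequality give
\[
\int\zeta|B|^2\le C\sum_l\zeta_l\,a_l^p\,a_l^{4/5}.
\]
Since $a_l\to0$, for every $\eta>0$ the right-hand side is at most $\eta\int\zeta|j|^p+C_\eta$. We combine this with \eqref{poh}, take $\eta$ small, and let $\delta\to0$. The first claim follows.

\textbf{Step 4.} If $B$ is azimuthal, its restriction belongs to $X(A_k)$. Spherical shells are simply connected, so a curl-free element of $X(A_k)$ vanishes. Lemma \ref{gaffney}, compactness and scaling then give $c_k\le Ca_k$ for $k\ge1$. Taking $\alpha=14/5$, we find $c_k\le C2^{-7k/3}$. Thus $\int_{A_k}|x|^{2/3}|B|\le C2^{-k/6}$, which is summable.
\end{proof}

\section{Existence below the compactness threshold}
\subsection{Linking and compactness}
Let $\mathcal L$ be the self-adjoint operator on $L^2_\sigma(\Omega)$ associated with the form $\|\curl B\|_2^2$. It commutes with $G$, and it has compact resolvent by Lemma \ref{gaffney}.

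If $\mathcal Le=\Lambda e$ with $\Lambda>0$, then $v=\curl e$ satisfies $\curl v=\Lambda e$ and $\nu\times v=0$. So $\Lambda$ is one of the $\lambda_k$. Applying Lemma \ref{gaffney} alternately to $e$ and $v$, we see that every eigenfield $e$ belongs to $C^{0,2/3}(\overline\Omega)$ and has bounded curl.

Let $E$ be the finite dimensional span of the $G$-fixed eigenfields with eigenvalue at most $\mu$. For $Z\in E$ put
\[
q(Z)=\tfrac12\|Z\|_2^2-\tfrac1{2\mu}\|\curl Z\|_2^2\ge0 .
\]
If $\mu=0$, then $\curl Z=0$ and the last term is omitted. By \eqref{infconv}, $I\le-q\le0$ on $E$.

Now let $B\in X_G(\Omega)$ be $L^2$-orthogonal to $E$, and set $v=\curl\mathcal L^{-1}B$. Then $\curl v=B$, $\dv v=0$ and $\nu\times v=0$. The spectral theorem and Lemma \ref{gaffney} give $\delta_0>0$ such that
\begin{equation}\label{pot}
\int_\Omega v\cdot\curl h=\int_\Omega B\cdot h\quad(h\in X(\Omega)),\qquad\mu\|v\|_2^2\le(1-\delta_0)\|B\|_2^2,\qquad\|v\|_6\le C\|B\|_2 .
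\end{equation}

\begin{lemma}\label{PS}
Let $(B_k)\subset X_G(\Omega)$ be a Palais--Smale sequence at a level $c\in(0,m/3)$. Then a subsequence converges weakly to a critical point $B\ne0$ with $I(B)\le c$.
\end{lemma}

\begin{proof}
Write $u_k=u_{B_k}$. By \eqref{EL}, $\|u_k\|_6^6\le C+o(\|B_k\|_X)$. Moreover
\[
\|\curl B_k\|_p\le C(1+\|u_k\|_6^5),\qquad\|B_k\|_2^2=\mu\|u_k\|_2^2+\|u_k\|_6^6+o(\|B_k\|_X).
\]
Hence $(B_k)$ is bounded and $\|u_k\|_6^6\to3c$. Lemma \ref{weak} gives a critical point $B$, and $I(B)\le c$ by Fatou's lemma.

Suppose that $B=0$. Then $u_k\to0$ a.e., and hence in $L^2$. So both $\|B_k\|_2^2$ and $\|\curl B_k\|_p^p$ tend to $3c$. Lemma \ref{cherrier} yields $3c\ge m$, a contradiction.
\end{proof}

\begin{proposition}\label{crit}
Suppose that some $b\in X_G(\Omega)\setminus E$ satisfies
\begin{equation}\label{thr}
\sup\{I(tb+Z):t\ge0,\ Z\in E\}<\frac m3 .
\end{equation}
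Then $I$ attains a minimum on the set of its nontrivial critical points in $X_G(\Omega)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: there is a nontrivial critical point below $m/3$.} For $B\perp E$, Young's inequality and \eqref{pot} give
\[
I(B)\ge\int_\Omega\big(v\cdot\curl B-F(v)\big)-\tfrac12\|B\|_2^2\ge\tfrac{\delta_0}2\|B\|_2^2-C\|B\|_2^6 .
\]
So $I\ge c_0>0$ on $\Sigma=\{B\perp E:\|B\|_2=\rho\}$ for some small $\rho$.

Let $Q=\{tb+Z:t\ge0,\ Z\in E,\ \|tb+Z\|_2\le R\}$. Since $p<2$, \eqref{infconv} shows that $I\le0$ on $\partial Q$ for large $R$. Let $\Pi$ be the $L^2$-projection onto $E$, and let $\gamma:Q\to X_G(\Omega)$ be continuous and equal to the identity on $\partial Q$. The Brouwer degree of $(\Pi\gamma,\|\gamma-\Pi\gamma\|_2)$ shows that $\gamma(Q)$ meets $\Sigma$. The minimax principle \cite[Theorem 2.8]{Wi} therefore gives a Palais--Smale sequence at a level in $[c_0,\sup_QI]$, and Lemma \ref{PS} applies.

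\textbf{Step 2: nontrivial critical levels are bounded away from zero.} Let $B\ne0$ be a critical point and $u=u_B$. Write $B=\sum\beta_ie_i$, where the $e_i$ are orthonormal and $\mathcal Le_i=\Lambda_ie_i$. By \eqref{EL}, $\int u\cdot\curl e_i=\beta_i$, so only terms with $\Lambda_i>0$ occur. Bessel's inequality for the orthonormal fields $\Lambda_i^{-1/2}\curl e_i$ gives
\[
\|u\|_6^6=\|B\|_2^2-\mu\|u\|_2^2\le\sum(1-\mu/\Lambda_i)\beta_i^2\le\|B^+\|_2^2,\qquad B^+:=B-\Pi B .
\]
Let $v=\curl\mathcal L^{-1}B^+$. Then $\int v\cdot\curl B=\|B^+\|_2^2$ by \eqref{pot}, and $\int u\cdot v=\|v\|_2^2$ by \eqref{EL}. Hence
\[
\delta_0\|B^+\|_2^2\le\|B^+\|_2^2-\mu\|v\|_2^2=\int_\Omega|u|^4u\cdot v\le C\|u\|_6^5\|B^+\|_2 .
\]
It follows that $\|u\|_6^6\le C\|u\|_6^{10}$, which is the required lower bound.

\textbf{Step 3.} By Steps 1 and 2, a minimizing sequence of nontrivial critical points is a Palais--Smale sequence at a level in $(0,m/3)$. Lemma \ref{PS} provides the minimizer.
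\end{proof}

\subsection{Test fields}
Fix $\alpha=14/5$. Let $U$ and $B$ be given by Lemma \ref{extremal}, with $B$ reflected to $\R^3$ if $U=H$, and let $j=\curl B$. We choose coordinates and a volume preserving map $\Phi$ such that $\Omega$ agrees with $\Phi(U)$ near $0$, as follows.
\begin{itemize}
\item In Theorem \ref{T1}, the origin is the pole and $\Phi(x)=(x',x_3+\varphi(x'))$. Here $\varphi\in C^2_c(\R^2)$ is radial, $\varphi(0)=0$, and $\nabla\varphi(x')=\kappa x'+o(|x'|)$.
\item In Theorem \ref{T2}, $\Phi=\mathrm{id}$. The origin is the centre of the planar disc if $U=H$, and an interior point if $U=\R^3$.
\end{itemize}
Define
\[
B_\eps=\eps^{-3/2}B(\cdot/\eps),\qquad h_\eps=\Phi_*B_\eps,\qquad b_\eps=P_\Omega(h_\eps|_\Omega)\in X_G(\Omega).
\]
In the first case $B_3=0$, so in both cases $h_\eps=B_\eps\circ\Phi^{-1}$.

\begin{lemma}\label{est}
As $\eps\to0$, uniformly for $Z\in E$,
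\[
\|b_\eps\|_2^2=m+O(\eps^\alpha),\qquad\|\curl b_\eps\|_p^p=\int_U|D\Phi(\eps x)j(x)|^pdx+O(\eps^\alpha),\qquad\Big|\int_\Omega b_\eps\cdot Z\Big|\le C\eps^{\alpha/2}\|Z\|_2 .
\]
Moreover, there is $R_0$ such that, for small $\eps$, we have $b_\eps\notin E$ and $I(tb_\eps+Z)\le0$ whenever $t\ge0$ and $t+\|Z\|_2\ge R_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{decay}, the integrals of $|h_\eps|^2$ and $|\curl h_\eps|^p$ outside a fixed neighbourhood of $0$ are $O(\eps^\alpha)$. Together with \eqref{push}, this gives the second estimate and $\|h_\eps\|_{L^2(\Omega)}^2=m+O(\eps^\alpha)$.

If $G=O(2)$, then $b_\eps=h_\eps$. Otherwise, \eqref{loc} with a cut-off equal to $1$ near $0$ gives $\|h_\eps-b_\eps\|_{L^2(\Omega)}=O(\eps^{\alpha/2})$. The first estimate follows by orthogonality.

Next, $\int b_\eps\cdot Z=\int h_\eps\cdot Z$ and $\|Z\|_\infty\le C\|Z\|_2$. Since $\alpha<3$, the Cauchy--Schwarz inequality with weight $|x/\eps|^\alpha$ gives $\|h_\eps\|_{L^1(\Omega)}=O(\eps^{\alpha/2})$. This is the third estimate.

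Finally, for small $\eps$ these estimates and \eqref{infconv} give $b_\eps\notin E$ and $I(tb_\eps+Z)\le C(t^p+\|Z\|_2^p)-c(t^2+\|Z\|_2^2)$.
\end{proof}

We will also use the identity
\begin{equation}\label{max}
\max_{t\ge0}\big(\tfrac56At^p-\tfrac12Nt^2\big)=\tfrac13A^{5/2}N^{-3/2}\qquad(A,N>0).
\end{equation}
When the geometry has no effect at order $\eps^2$, the linear term lowers the energy.

\begin{lemma}\label{gain}
Suppose that $\mu>0$ and $\|\curl b_\eps\|_p^p=m+o(\eps^2)$. Then there is $\tau>0$ such that, for small $\eps$, $t\ge0$ and $t+\|Z\|_2\le R_0$,
\[
I(tb_\eps+Z)\le\frac m3-\tau\eps^2-q(Z)-t\int_\Omega b_\eps\cdot Z .
\]
\end{lemma}

\begin{proof}
Let $u=|j|^{p-2}j$. Since $u\neq0$, there is $w\in C_c^\infty(U;\R^3)$ with $\theta:=\int u\cdot w-\frac12\|w\|_2^2>0$. Put $w_\eps=\eps^{-1/2}w(\Phi^{-1}(\cdot)/\eps)$. Then $\|w_\eps\|_2^2=\eps^2\|w\|_2^2$ and $\|w_\eps\|_1=O(\eps^{5/2})$.

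Apply \eqref{infconv} with $a=t(\curl b_\eps-\mu w_\eps)$ and $b=\curl Z+t\mu w_\eps$. As $\curl Z$ is bounded,
\[
I(tb_\eps+Z)\le\tfrac56A_\eps t^p-\tfrac12N_\eps t^2-q(Z)-t\int_\Omega b_\eps\cdot Z+O(\eps^{5/2}),
\]
where
\[
A_\eps=\|\curl b_\eps-\mu w_\eps\|_p^p,\qquad N_\eps=\|b_\eps\|_2^2-\mu\|w_\eps\|_2^2=m-\mu\eps^2\|w\|_2^2+o(\eps^2).
\]
In the rescaled variables, $\curl b_\eps-\mu w_\eps$ becomes $f_\eps=D\Phi(\eps\,\cdot)j-\mu\eps^2w$, which tends to $j$ in $L^p$. By convexity,
\[
A_\eps\le\|\curl b_\eps\|_p^p-p\mu\eps^2\int|f_\eps|^{p-2}f_\eps\cdot w=m-p\mu\eps^2\int u\cdot w+o(\eps^2).
\]
Therefore $\frac13A_\eps^{5/2}N_\eps^{-3/2}\le\frac m3-\mu\theta\eps^2+o(\eps^2)$. By \eqref{max}, the claim holds with $\tau=\mu\theta/2$.
\end{proof}

\section{Symmetric case}
Here $G=O(2)$, $U=H$, and $B$ is azimuthal. We first determine the sign of the curvature term.

\begin{proposition}\label{sign}
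Let $\Gamma=\int_Hx_3\big(|j|^p-|B|^2\big)$. Then $\Gamma>0$ and
\[
\int_H|j|^{p-2}j_3\,(x'\cdot j')=-\frac\Gamma2 .
\]
\end{proposition}

\begin{proof}
All integrals below converge by Lemma \ref{decay}.

\textbf{Step 1: the identity.} Write $Y_0=|x'|^2e_3$ as $Y_1+Y_2$, where
\[
Y_1=|x|^2e_3-2x_3x,\qquad Y_2=(2x_3x',x_3^2).
\]
The field $Y_2$ is equivariant and tangent to $\partial H$, so $\int_HT:DY_2=0$ by Lemma \ref{stress}. The field $Y_1$ is conformal: the symmetric part of $DY_1$ is $-2x_3\,\mathrm{Id}$. Hence
\[
\int_HT:DY_0=-2\int_Hx_3\tr T=-\Gamma .
\]
Since $\dv Y_0=0$ and $B_3=0$, we have $T:DY_0=2|j|^{p-2}j_3(x'\cdot j')$. The identity follows.

\textbf{Step 2: the sign.} Let $\beta(t)=\int_{\{x_3>t\}}|B|^2$ for $t\ge0$. The restriction of $B$ to $\{x_3>t\}$ is azimuthal, so its translate belongs to $X_G(H)$. By the definition of $S$,
\[
\int_{\{x_3>t\}}|j|^p\ge\big(S\beta(t)\big)^{3/5}=m^{2/5}\beta(t)^{3/5}.
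\]
Integrating in $t$, we find
\[
\Gamma\ge\int_0^\infty\big(m^{2/5}\beta(t)^{3/5}-\beta(t)\big)\,dt .
\]
The function $\beta$ decreases continuously from $m$ to $0$. So the integrand is nonnegative, and it is positive on an interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{crit} and Lemma \ref{est}, it suffices to check \eqref{thr} for $b=b_\eps$ in the range $t+\|Z\|_2\le R_0$. Note that $D\Phi(\eps x)j=j+(\nabla\varphi(\eps x')\cdot j')e_3$, and so
\begin{equation}\label{dom}
\big||D\Phi(\eps x)j|^p-|j|^p\big|\le C|\nabla\varphi(\eps x')|\,|j|^p .
\end{equation}

$(i)$ We have $|\nabla\varphi(\eps x')|\le C\eps|x|$. Dominated convergence, Lemma \ref{est} and Proposition \ref{sign} give
\[
\|\curl b_\eps\|_p^p=m-\tfrac35\kappa\Gamma\eps+o(\eps).
\]
Apply \eqref{infconv} with $a=t\curl b_\eps$ and $b=\curl Z$, recalling that $\curl Z=0$ if $\mu=0$. Using \eqref{max} and $q\ge0$, we obtain
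\begin{align*}
I(tb_\eps+Z)&\le\tfrac56t^p\|\curl b_\eps\|_p^p-\tfrac12t^2\|b_\eps\|_2^2-q(Z)-t\int_\Omega b_\eps\cdot Z\\
&\le\frac m3-\frac12\kappa\Gamma\eps+o(\eps)+O(\eps^{7/5}).
\end{align*}
As $\kappa\Gamma>0$, condition \eqref{thr} holds for small $\eps$, whatever the value of $\mu\ge0$.

$(ii)$ Now $\varphi$ is even and $C^3$ near $0$, with $D^2\varphi(0)=0$. Hence $\nabla\varphi(x')=o(|x'|^2)$ as $x'\to0$. By \eqref{dom} and Lemma \ref{decay}, $\|\curl b_\eps\|_p^p=m+o(\eps^2)$, so Lemma \ref{gain} applies.

A continuous azimuthal field vanishes on the axis. Therefore $|Z(x)|\le C|x|^{2/3}\|Z\|_2$ for $Z\in E$, and the last claim of Lemma \ref{decay} gives
\[
\Big|\int_\Omega b_\eps\cdot Z\Big|\le C\|Z\|_2\int|x|^{2/3}|B_\eps|\le C\eps^{13/6}\|Z\|_2 .
\]
Thus $I(tb_\eps+Z)\le\frac m3-\tau\eps^2+O(\eps^{13/6})$, and \eqref{thr} holds for small $\eps$.
\end{proof}

\section{Non-symmetric case}
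In this section $G$ is trivial and $\Phi=\mathrm{id}$.

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{est} gives $\|\curl b_\eps\|_p^p=m+O(\eps^{14/5})$, so Lemma \ref{gain} applies. Since $\mu>0$ is not an eigenvalue of $\mathcal L$, there is $c>0$ such that $q(Z)\ge c\|Z\|_2^2$ on $E$. For $t+\|Z\|_2\le R_0$ we deduce that
\[
I(tb_\eps+Z)\le\frac m3-\tau\eps^2-c\|Z\|_2^2+C\eps^{7/5}\|Z\|_2\le\frac m3-\tau\eps^2+C\eps^{14/5}.
\]
Hence \eqref{thr} holds for small $\eps$. Proposition \ref{crit} gives a critical point of least energy in $X(\Omega)\setminus\{0\}$, and the corresponding field $u_B$ is a ground state of \eqref{P}.
\end{proof}

\begin{remark}\label{gap}
For a general half-space extremal, $B$ need not be tangent to the planes $\{x_3=t\}$. Its restriction to $\{x_3>t\}$ is then not admissible, and Step 2 of Proposition \ref{sign} fails. We do not know the sign of $\Gamma$ in that case. This is why Theorem \ref{T2} assumes a flat piece of boundary.
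\end{remark}

\end{document}
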